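\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of the Nordhaus--Gaddum bound\\ for the spectral gap of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph on $n\geq 2$ vertices. Kim and Madras proved that the random walk on $G$ or the random walk on its complement $\overline{G}$ has spectral gap at least $\frac{3-\sqrt5}{8(n-1)}$. We give a self-contained proof, a few lines long, of the stronger bound $\frac{1}{4(n-1)}$. It rests on two facts: every vertex has eccentricity at most two in $G$ or in $\overline{G}$, and the column minima of a stochastic matrix bound its spectral gap from below. We also show that the two gaps sum to at least $d/(5n)$ if all degrees in both graphs are at least $d$, which strengthens a second theorem of Kim and Madras. An example shows that both bounds have the correct order.
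\end{abstract}

\section{Introduction}

A Nordhaus--Gaddum inequality constrains the values that a graph invariant can take on a graph $G$ and on its complement $\overline{G}$ simultaneously. The first such inequalities concerned the chromatic number \cite{NG}, and many later ones are collected in \cite{AH}.

The invariant studied here is the spectral gap $\Gap(G)$ of the random walk on $G$, which is also the second smallest eigenvalue of the normalized Laplacian. (Definitions are in Section~\ref{sec:notation}.) A small gap signals a bottleneck, and one expects that $G$ and $\overline{G}$ cannot both have a severe bottleneck. Faught, Kempton and Knudson \cite{FKK} showed that one of the two gaps is at least $2/n^2$, and proposed the following.

\begin{conjecture}[\cite{FKK}]\label{conj}
Every graph $G$ on $n\geq 5$ vertices satisfies $\max\{\Gap(G),\Gap(\overline{G})\}\geq \frac{2}{n-1}$.
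\end{conjecture}

The main theorem of Kim and Madras \cite[Theorem~1.3]{KM} is this inequality, for all $n\geq2$, with $\frac{3-\sqrt5}{8}=0.095\ldots$ in place of $2$. Their proof couples two lazy walks and divides into cases by diameter, with a detailed study of neighbourhoods when both diameters equal three. We do not settle the conjecture. Our purpose is to give a simple proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n\geq 2$ vertices. Then
\[
\Gap(G)+\Gap(\overline{G})\;\geq\;\frac{1}{2(n-1)}.
\]
In particular,
\[
\max\{\Gap(G),\Gap(\overline{G})\}\;\geq\;\frac{1}{4(n-1)}\;>\;\frac{3-\sqrt5}{8}\,\frac{1}{n-1}.
\]
\end{theorem}

The idea is as follows. In one of $G$ and $\overline{G}$, at least half of the vertices are within distance two of every vertex. In two steps, a slightly lazy walk on that graph reaches each of these vertices with probability at least $1/n^2$, wherever it starts. So it forgets its starting point with probability at least $1/(2n)$, and this forces a gap of order at least $1/n$.

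With one more step of the walk, we can take the degrees into account.

\begin{theorem}\label{thm:degree}
Let $G$ be a graph on $n\geq 2$ vertices such that every degree in $G$ and in $\overline{G}$ is at least $d$. Then
\[
\Gap(G)+\Gap(\overline{G})\;\geq\;\frac{d}{5n}.
\]
In particular, if $0<L<U<1$, $n\geq\frac{2}{1-U}$, and every degree of $G$ lies in $[Ln,Un]$, then
\[
\max\{\Gap(G),\Gap(\overline{G})\}\;\geq\;\frac{\min\{L,1-U\}}{20}.
\]
\end{theorem}

\noindent
The last statement improves the bound $L^4(1-U)^4/2^{13}$ of \cite[Theorem~1.4]{KM}, which was obtained from Cheeger's inequality and a coupling.

Our only tool is the classical minorization bound associated with Doeblin (see \cite{Seneta} for background). Its one-line proof is recalled in Section~\ref{sec:doeblin}.

The closest related work concerns the algebraic connectivity $a(G)$, the second smallest eigenvalue of the combinatorial Laplacian. A comparison of Rayleigh quotients gives $\Gap(G)\geq a(G)/(n-1)$, so results on $a(G)$ offer another route to Theorem~\ref{thm:main}. Afshari, Akbari, Moghaddamzadeh and Mohar \cite{AAMM} proved $\max\{a(G),a(\overline{G})\}\geq 2/5$ by constructing routings inductively. Einollahzadeh and Karkhaneei \cite{EK} proved the Laplacian spread conjecture $a(G)+a(\overline{G})\geq1$; the weaker bound $1/2$ can already be extracted from their quartic inequality for a pair of eigenvectors. Bueno and P\'erez \cite{BP} found the exact minimum of $\max\{a(G),a(\overline{G})\}$ for each $n\geq4$. The results of \cite{AAMM,EK,BP} lead to better constants than that of Theorem~\ref{thm:main}, with longer proofs.

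We take the idea of counting vertices of eccentricity at most two from Barrett, Evans, Hall and Kempton \cite{BEHK} and Afshari \cite{Afshari}. The latter showed that $n\,a(G)$ is at least the number of such vertices, using an inequality between quadratic forms proved by induction; Li and Ji \cite{LJ} argue along similar lines. Our contribution is the observation that this count can be fed directly into Doeblin's bound for the walk itself. The resulting proof needs no coupling, induction, quadratic forms or comparison of Laplacians, and it treats all graphs at once.

The rest of this section fixes notation and states Doeblin's bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}. Section~\ref{sec:example} shows that both are sharp up to constant factors.

\subsection{Notation and preliminaries}\label{sec:notation}

Graphs are finite and simple, with vertex set $V$ and $n=|V|\geq2$. We write $N_G(i)$ for the set of neighbours of $i$, and $N_G[i]=N_G(i)\cup\{i\}$. Vertices in different components are at infinite distance. The \emph{eccentricity} of a vertex is its largest distance to another vertex.

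The random walk on $G$ has transition matrix $P=P_G$, where $P(i,j)=1/\deg_G(i)$ for $j\in N_G(i)$. At an isolated vertex $i$ we put $P(i,i)=1$. All other entries are $0$. The matrix $P$ is stochastic and similar to a symmetric matrix, with eigenvalues $1=\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_n\geq-1$. We define $\Gap(G)=1-\lambda_2$, which is $0$ when $G$ is disconnected. In every case there is a nonconstant $f:V\to\mathbb{R}$ with $Pf=\lambda_2f$, because the eigenspace of $\lambda_2$ has dimension at least two if $\lambda_2=1$.

\subsection{Markov chains and Doeblin's bound}\label{sec:doeblin}

For a stochastic matrix $Q$ indexed by $V$, let
\[
m(Q)\;=\;\sum_{j\in V}\min_{i\in V}Q(i,j)
\]
be the sum of its column minima.

\begin{lemma}\label{lem:doeblin}
If $Qf=\mu f$ for some nonconstant $f:V\to\mathbb{R}$, then $1-\mu\geq m(Q)$.
\end{lemma}

\begin{proof}
Let $f$ be largest at $u$ and smallest at $v$. The rows of $Q$ sum to $1$, so
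\begin{align*}
(1-\mu)\bigl(f(u)-f(v)\bigr)
&=\sum_{j}\Bigl[Q(u,j)\bigl(f(u)-f(j)\bigr)+Q(v,j)\bigl(f(j)-f(v)\bigr)\Bigr]\\
&\geq m(Q)\bigl(f(u)-f(v)\bigr).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $C(G)$ be the set of vertices of eccentricity at most two in $G$. We begin with an observation from \cite{BEHK,Afshari}.

\begin{lemma}\label{lem:cover}
$C(G)\cup C(\overline{G})=V$.
\end{lemma}

\begin{proof}
If $j\notin C(G)$, choose $i$ with $\dist_G(i,j)\geq3$. In $\overline{G}$, the vertices $i$ and $j$ are adjacent, and every other vertex is adjacent to at least one of them. Hence $j\in C(\overline{G})$.
\end{proof}

\begin{proposition}\label{prop:ecc}
Every graph $G$ on $n\geq2$ vertices satisfies $\displaystyle\Gap(G)\geq\frac{|C(G)|}{2n(n-1)}$.
\end{proposition}

\begin{proof}
Consider the stochastic matrix $R=\frac1nI+\frac{n-1}{n}P$. Since degrees are at most $n-1$,
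\begin{equation}\label{eq:R}
R(i,j)\;\geq\;\frac1n\qquad\text{whenever } j\in N_G[i].
\end{equation}
Therefore $R^2(i,j)\geq1/n^2$ whenever $\dist_G(i,j)\leq2$, and so $m(R^2)\geq|C(G)|/n^2$. A nonconstant eigenvector of $P$ for $\lambda_2$ is an eigenvector of $R$ for $1-t$, where $t=\frac{n-1}{n}\Gap(G)$. Lemma~\ref{lem:doeblin}, applied to $R^2$, gives
\[
\frac{|C(G)|}{n^2}\;\leq\;1-(1-t)^2\;\leq\;2t\;=\;\frac{2(n-1)}{n}\,\Gap(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the bounds of Proposition~\ref{prop:ecc} for $G$ and $\overline{G}$. By Lemma~\ref{lem:cover}, $|C(G)|+|C(\overline{G})|\geq n$.
\end{proof}

\begin{remark}
The computation in Lemma~\ref{lem:doeblin} also gives a short proof of Afshari's bound $a(G)\geq|C(G)|/n$, and hence of $a(G)+a(\overline{G})\geq1$. This is not needed elsewhere in the paper.

Let $\Lambda$ be the combinatorial Laplacian, let $a=a(G)$, and let $f$ be a nonconstant eigenvector for $a$, largest at $u$ and smallest at $v$. If $\dist_G(u,v)\leq2$, then
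\[
a\bigl(f(u)-f(v)\bigr)=\sum_{j\in N_G(u)}\bigl(f(u)-f(j)\bigr)+\sum_{j\in N_G(v)}\bigl(f(j)-f(v)\bigr)\geq f(u)-f(v),
\]
so $a\geq1$; this case is in \cite{EK,BP}. Otherwise $u,v\notin C(G)$, and we use $W=\Lambda^2-n\Lambda$, a matrix that (up to sign) is also central in \cite{BP}. Its rows sum to $0$. For $i\neq j$, the entry $W(i,j)$ is $n-|N_G(i)\cup N_G(j)|$ if $i$ and $j$ are adjacent, and $|N_G(i)\cap N_G(j)|$ if not. Let $j\in C(G)$. If $j$ is adjacent to $u$ then $v\notin N_G(u)\cup N_G(j)$, and if not then $j$ and $u$ have a common neighbour. Thus $W(u,j)\geq1$, and likewise $W(v,j)\geq1$. It follows that
\begin{align*}
a(n-a)\bigl(f(u)-f(v)\bigr)
&=\sum_j\Bigl[W(u,j)\bigl(f(u)-f(j)\bigr)+W(v,j)\bigl(f(j)-f(v)\bigr)\Bigr]\\
&\geq|C(G)|\bigl(f(u)-f(v)\bigr),
\end{align*}
and hence $an\geq|C(G)|$.
\end{remark}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

We keep the matrices $P$ and $R$ of Section~\ref{sec:main}, and write $\overline{P}$ and $\overline{R}$ for their counterparts in $\overline{G}$. The next lemma is a weighted form of Lemma~\ref{lem:cover}.

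\begin{lemma}\label{lem:three}
For all $x,y,j\in V$,
\[
R(x,j)+\overline{R}(y,j)+n\,R(x,y)R(y,j)+n\,\overline{R}(y,x)\overline{R}(x,j)\;\geq\;\frac1n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the first term is at least $1/n$ if $x\in N_G[j]$, and the second is at least $1/n$ if $y\in N_{\overline{G}}[j]$. Otherwise $\{x,j\}$ is an edge of $\overline{G}$ and $\{y,j\}$ is an edge of $G$, so $x\neq y$. Then the third term is at least $1/n$ if $\{x,y\}$ is an edge of $G$, and the fourth is at least $1/n$ if it is an edge of $\overline{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume $d>0$, so that every entry of $P$ and of $\overline{P}$ is at most $1/d$. Fix $i,k,j\in V$. Multiply the inequality of Lemma~\ref{lem:three} by $P(i,x)\overline{P}(k,y)$ and sum over $x$ and $y$. Using $\overline{P}(k,y)\leq1/d$ in the third term and $P(i,x)\leq1/d$ in the fourth, we obtain
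\[
(PR)(i,j)+(\overline{P}\,\overline{R})(k,j)+\frac nd\,(PR^2)(i,j)+\frac nd\,(\overline{P}\,\overline{R}^2)(k,j)\;\geq\;\frac1n .
\]
Since $n/d\geq1$, the stochastic matrices $Q=\frac12P(R+R^2)$ and $\overline{Q}=\frac12\overline{P}(\overline{R}+\overline{R}^2)$ satisfy $Q(i,j)+\overline{Q}(k,j)\geq d/(2n^2)$. Minimizing over $i$ and $k$ and summing over $j$ gives
\begin{equation}\label{eq:mass}
m(Q)+m(\overline{Q})\;\geq\;\frac{d}{2n}.
\end{equation}

A nonconstant eigenvector of $P$ for $\lambda_2$ is an eigenvector of $Q$ for $\frac12(\lambda_2\rho+\lambda_2\rho^2)$, where $\rho=\frac1n+\frac{n-1}{n}\lambda_2$ lies in $[\lambda_2,1]$. For $\alpha,\beta\leq1$ we have $1-\alpha\beta\leq(1-\alpha)+(1-\beta)$. Hence $1-\lambda_2\rho\leq2\,\Gap(G)$ and $1-\lambda_2\rho^2\leq3\,\Gap(G)$, and Lemma~\ref{lem:doeblin} yields $m(Q)\leq\frac52\Gap(G)$. In the same way $m(\overline{Q})\leq\frac52\Gap(\overline{G})$. The first assertion now follows from \eqref{eq:mass}.

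Under the hypotheses of the second assertion, every degree of $\overline{G}$ is at least $n-1-Un\geq(1-U)n/2$. We may therefore take $d=\frac n2\min\{L,1-U\}$.
\end{proof}

\section{Example: two cliques joined to an independent set}\label{sec:example}

Let $d\geq0$ and $r\geq\max\{d,1\}$ be integers. Form $G$ from two disjoint copies of $K_r$ and an independent set of $d+1$ further vertices, by joining each vertex of the independent set to all vertices of both cliques. Then $n=2r+d+1$, and the least degree occurring in $G$ or $\overline{G}$ is $d$.

The complement is the disjoint union of $K_{r,r}$ and $K_{d+1}$, so $\Gap(\overline{G})=0$. The function equal to $1$ on one clique, $-1$ on the other, and $0$ elsewhere is an eigenvector of $P_G$ with eigenvalue $(r-1)/(r+d)$. Consequently
\[
\Gap(G)+\Gap(\overline{G})\;\leq\;\frac{d+1}{r+d}.
\]
For $d=0$ the right side is $2/(n-1)$; these are the graphs from \cite{FKK} that motivate Conjecture~\ref{conj}. For $d\geq1$ it is at most $4d/n$. Thus the bounds on the sum in Theorems~\ref{thm:main} and~\ref{thm:degree} are best possible up to factors of $4$ and $20$, respectively.

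\end{document}
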